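\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}

\title{$v$-representability of one-body density matrices in infinite dimensions\\ at zero and elevated temperatures}
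\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove $v$-representability in one-body reduced density-matrix functional theory without a finite basis set, for a class of interactions that contains the Coulomb repulsion in $\R^3$. Every fermionic one-body density matrix with finite kinetic energy and occupation numbers strictly between $0$ and $1$ comes from a ground-state ensemble of the interacting system, for a suitable self-adjoint one-body Hamiltonian. At each positive temperature the same condition is necessary and sufficient for representability by a Gibbs state, at fixed or variable particle number. If the entropy is finite, the one-body Hamiltonian is then unique and gives the Fr\'echet derivative of the universal functional. At zero temperature and fixed particle number the functional is H\"older continuous with the optimal exponent $1/2$. As an application we characterize the thermally representable pairs of spin density and current on a torus of any dimension, for Hamiltonians that are limits of magnetic Schr\"odinger operators.
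\end{abstract}

\section{Introduction}

A functional theory replaces the state of a many-body system by a reduced variable and treats the external potential as a Lagrange multiplier for that variable. The $v$-representability problem asks for which values of the variable the multiplier exists. The answer decides whether the theory has an Euler--Lagrange equation and whether a Kohn--Sham system can be built \cite{HK,KS,Mermin,Lieb}. For the density, the problem has been solved on lattices \cite{CCR} and in one space dimension \cite{Sutter24,Corso}. Sutter, Penz, Ruggenthaler, van Leeuwen and Giesbertz \cite{Sutter25} showed that the Gibbs densities of $N$ fermions on the circle, for potentials in $H^{-1}$, are exactly the strictly positive $H^1$ densities. They name higher dimensions and the grand canonical ensemble as the open directions. In three dimensions, a recent preprint gives a molecular density with no Kohn--Sham potential in $L^{3/2}+L^\infty$ \cite{OpenAI}, so the class of potentials has to be chosen with care.

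The density, the magnetization, the current and the kinetic energy are all linear functions of the one-body reduced density matrix (1RDM) $\gamma$. The functional theory of $\gamma$, whose potentials are general non-local one-body operators, goes back to Gilbert, Levy and Valone \cite{Gilbert,Levy,Valone}. Its thermal version was developed in \cite{BCG}. Coleman \cite{Coleman} determined which $\gamma$ come from a state, but which $\gamma$ come from a potential has been understood only in a finite basis set. There, Giesbertz and Ruggenthaler \cite{GR} and Sutter and Giesbertz \cite{SG} proved that the 1RDMs of Gibbs states are those with purely fractional occupation numbers; see also \cite{FGP,WLPS}. The review \cite{GR} discusses the obstacles to removing the basis set. Fredheim and Kvaal \cite{FK} have since set up the convex duality between the energy and the universal functional in infinite dimensions. Such a duality gives potentials only for a dense set of 1RDMs, and we know of no earlier criterion that applies to a given $\gamma$.

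The proofs in \cite{Sutter24,Sutter25,GR,SG} all use that a convex function has a subgradient at an interior point of its domain. In infinite dimensions the occupation numbers tend to zero, so every 1RDM is a boundary point, both in the trace norm and in the energy norm. Moreover, the gradient of the exact functional is known to diverge at the boundary \cite{SS,BWMS,Maciazek}. We replace the interior-point argument by a bound on the potential that depends neither on the basis nor on the smallest occupation number. The bound shows that the finite-basis criterion survives unchanged.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\begin{theorem}\label{th:main}
Let $\hh$ be an infinite-dimensional one-particle space with kinetic energy operator $K\geq1$, and let $w\geq 0$ be a pair interaction satisfying \eqref{eq:w}, for example the Coulomb repulsion in $\R^3$. Consider $N$ fermions, $N$ bosons, or fermions in the grand canonical ensemble. Define
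\begin{align*}
\NN&=\{\gamma\geq0 \mid \Tr K\gamma<\infty,\ \gamma\leq1\text{ for fermions},\ \Tr\gamma=N\text{ at fixed }N\},\\
\NN_+&=\{\gamma\in\NN\mid \ker\gamma=\{0\},\ \|\gamma\|<1\text{ for fermions}\},\\
\VV&=\{h\text{ self-adjoint and bounded below}\mid Q(h)\cap Q(K)\text{ is a form core for }h\},
\end{align*}
and let $H_h=\hat h+W$ be the many-body Hamiltonian of Section~\ref{sec:setting}.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item Every $\gamma\in\NN_+$ is the 1RDM of a ground-state ensemble of $H_h$ for some $h\in\VV$.
\item Let $T>0$. Then $\gamma\in\NN$ is the 1RDM of the Gibbs state of $H_h$ for some $h\in\VV$ if and only if $\gamma\in\NN_+$.
\item If in (ii) also $\Tr|\gamma\log\gamma|<\infty$, then $h$ is unique, up to a constant at fixed $N$. It depends continuously on $\gamma$, and $-h$ is the Fr\'echet derivative of the universal functional $F_T$ of \eqref{eq:F}, in the sense of Theorems~\ref{th:cont} and~\ref{th:frechet}.
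\item At fixed $N$ there is a constant $C_N$, depending only on $N$, such that
\[
|F_0(\gamma)-F_0(\gamma')|\leq C_N\bigl(\Tr K(\gamma+\gamma')\bigr)^{1/2}\,\|\gamma-\gamma'\|_1^{1/2}\qquad\text{for all }\gamma,\gamma'\in\NN .
\]
\end{enumerate}
\end{theorem}}}
\medskip

Here $Q(\cdot)$ denotes the form domain. The operator $h$ is the full one-body Hamiltonian, so the potential is the form $v=h+\frac12\Delta$. It need not be small compared with the kinetic energy, and by (iii) this cannot be avoided. No smoothness of the natural orbitals beyond finite kinetic energy is assumed, and no decay rate or cusp condition. The entropy condition in (iii) holds automatically in a finite volume. Theorem~\ref{th:main} also has a consequence for local potentials: Theorem~\ref{th:local} characterizes the representable spin densities and currents in every dimension and in both ensembles.

The classical counterpart of (ii) is the theorem of Chayes, Chayes and Lieb \cite{CCL}. The closest infinite-dimensional quantum result known to us is due to Caglioti, Golse and Paul \cite{CGP}. They construct dual optimizers, as forms on weighted spaces, for the transport problem of two distinguishable particles with quadratic cost.

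We first fix the setting (Section~\ref{sec:setting}) and recall the variational principle and the finite-basis result (Section~\ref{sec:free}). Next comes the basis-independent bound (Section~\ref{sec:bound}), from which we construct the potential (Section~\ref{sec:exist}). We then prove necessity, uniqueness and stability (Section~\ref{sec:unique}) and the regularity of the functional (Section~\ref{sec:regular}). Local potentials are treated in Section~\ref{sec:local}. The proof of Theorem~\ref{th:main} is assembled in Section~\ref{sec:summary}.

\begin{table}[h]
\centering
\caption{Notation}
\begin{tabular}{ll}
\toprule
Symbol & Description\\
\midrule
$\hh$, $\qq$ & one-particle space and its finite-energy subspace $Q(K)$\\
$\HH_M$, $\HH$ & $M$-particle space and Hilbert space of the ensemble\\
$\HH(\fg)$ & the part of $\HH$ built from a subspace $\fg\subset\hh$\\
$\hat h$, $h_\pm$ & second quantization, and positive and negative part, of $h=h_+-h_-$\\
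$\|\Psi\|_K$ & $\|\hat K^{1/2}\Psi\|$\\
$\|\cdot\|_1$, $\|\cdot\|_2$ & trace norm and Hilbert--Schmidt norm\\
$n_i$, $\phi_i$ & occupation numbers and natural orbitals of $\gamma$\\
$\NN^T$, $\NN_+^T$ & $\NN$ and $\NN_+$, restricted to finite entropy if $T>0$\\
$\Omega(h)$, $F_T(\gamma)$ & free energy and universal functional\\
\bottomrule
\end{tabular}
\end{table}

\section{Many-body setting}\label{sec:setting}

Let $\hh$ be a separable complex Hilbert space of infinite dimension, and let $\HH_M$ be its $M$-th antisymmetric or symmetric tensor power. At fixed particle number $\HH=\HH_N$. In the grand canonical ensemble $\HH=\bigoplus_{M\geq0}\HH_M$ is the fermionic Fock space, with vacuum $|0\rangle$. A \emph{state} is a density matrix $\Gamma$ on $\HH$ that commutes with the particle number. We write $\Gamma\mapsto\gamma$ if
\[
\ip{g}{\gamma f}=\Tr\Gamma a^*(f)a(g)\qquad\text{for all }f,g\in\hh ,
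\]
and $\gamma_\Psi$ for the 1RDM of a vector $\Psi$. The operators $a^*(f)a(g)$ are bounded on $\HH$ in all three cases. Expectation values of semibounded operators are understood as forms and may equal $+\infty$.

Fix a self-adjoint $K\geq1$ on $\hh$ and put $\qq=Q(K)$. The interaction $w\geq0$ is a symmetric operator on $\hh\otimes\hh$ that commutes with the exchange of the factors and satisfies
\begin{equation}\label{eq:w}
\|w\Phi\|\leq\|(K^{1/2}\otimes1)\Phi\|\qquad\text{for all }\Phi\in D(K^{1/2}\otimes 1).
\end{equation}
By Hardy's inequality this holds for $w=|x-y|^{-1}$ on $\hh=L^2(\R^3;\C^2)$ with $K=1-4\Delta$. It also holds for the periodic Coulomb potential on $\T^3$, shifted to be non-negative, with $K$ a multiple of $1-\Delta$. For bounded $w$ one can take $K$ constant. At fixed $N$, any $w$ that is bounded below can be made non-negative by adding a constant. We put $W=\sum_{k<l}w_{kl}$. Constants $C_M$ depend only on $M$, increase with $M$, and may change from line to line.

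\begin{lemma}\label{lem:W}
For $\Psi\in\HH_M\cap Q(\hat K)$, $f\in\qq$ and any orthonormal system $(e_j)$,
\begin{equation}\label{eq:W}
\|W\Psi\|\leq C_M\|\Psi\|_K,\qquad
\|Wa^*(f)\Psi\|\leq C_M\|f\|\,\|\Psi\|_K,\qquad
\sum_j\|a(e_j)\Psi\|_K^2\leq M\|\Psi\|_K^2 .
\end{equation}
\end{lemma}
\begin{proof}
The first bound is \eqref{eq:w} summed over pairs. The vector $a^*(f)\Psi$ is $\sqrt{M+1}$ times the (anti)symmetrization of $f\otimes\Psi$, and $W$ commutes with permutations. Each pair in $f\otimes\Psi$ contains a particle of $\Psi$. Applying \eqref{eq:w} in the variable of that particle gives the second bound. The third is Bessel's inequality in the first variable of $\Psi$.
\end{proof}

The second bound does not involve the kinetic energy of $f$. A particle can therefore be added in an arbitrarily rough orbital at a bounded cost in interaction energy. We will use this several times.

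For $h\in\VV$ consider the form $\ip{\Psi}{\hat h\Psi}+\ip{\Psi}{W\Psi}$ on $Q(\hat h)\cap Q(\hat K)\cap\HH_M$. It is densely defined, and it is closable as a sum of two closable semibounded forms. Its closure defines $H_h$ on $\HH_M$, and on Fock space we take the direct sum. For $h=-\frac12\Delta+v$ with a Coulomb or confining potential this is the usual Hamiltonian. Since $W\geq0$, in each sector we have
\begin{equation}\label{eq:Hgeq}
Q(H_h)\subset Q(\hat h)\qquad\text{and}\qquad H_h\geq\hat h .
\end{equation}
For a subspace $\dd\subset\hh$, let $\DD(\dd)$ be the span of those product vectors $a^*(f_1)\cdots a^*(f_M)|0\rangle$ with $f_i\in\dd$ that lie in $\HH$. The next lemma is proved in Appendix~\ref{app:core}.

\begin{lemma}\label{lem:core}
Let $h\in\VV$ and let $\dd\subset Q(h)\cap\qq$ be a form core for $h$. Then $\DD(\dd)\cap\HH_M$ is a form core for $H_h$ on each sector $\HH_M\subset\HH$.
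\end{lemma}

\begin{lemma}\label{lem:compact}
Let $\Gamma_m\mapsto\gamma_m$ with $\|\gamma_m-\gamma\|_1\to0$ and $\sup_m\Tr K\gamma_m<\infty$. Then a subsequence of $\Gamma_m$ converges in trace norm to a state $\Gamma\mapsto\gamma$. At fixed $N$, also $\Tr W\Gamma_m\to\Tr W\Gamma$ along this subsequence.
\end{lemma}
\begin{proof}
Let $P$ be a finite-rank projection on $\hh$. The projection $\Pi$ onto $\HH(P\hh)$ has finite rank, and
\[
\|\Gamma_m-\Pi\Gamma_m\Pi\|_1^2\leq4\Tr(1-\Pi)\Gamma_m\leq4\Tr(1-P)\gamma_m .
\]
The right side is uniformly small for a suitable $P$, so $(\Gamma_m)$ is precompact. A limit $\Gamma$ has the 1RDM $\gamma$ because $a^*(f)a(g)$ is bounded. At fixed $N$ we have $\Gamma_m^{1/2}\to\Gamma^{1/2}$ strongly in the Hilbert--Schmidt class and, by \eqref{eq:W}, $W\Gamma_m^{1/2}\wto W\Gamma^{1/2}$ weakly. The inner products therefore converge.
\end{proof}

\section{Free energy and equilibrium states}\label{sec:free}

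For $T=1/\beta>0$ the \emph{equilibrium state} of $H_h$ is the Gibbs state $\e^{-\beta H_h}/Z$, provided that $Z=\Tr\e^{-\beta H_h}$ is finite, and we put $\Omega(h)=-T\log Z$. For $T=0$ we put $\Omega(h)=\inf\sigma(H_h)$, and an equilibrium state is any state supported in the eigenspace of this value. The chemical potential is included in $h$.

Let $\NN^0=\NN$. For $T>0$ let $\NN^T=\{\gamma\in\NN\mid\Tr|\gamma\log\gamma|<\infty\}$, and write $\NN_+^T=\NN_+\cap\NN^T$. If $\Tr\e^{-K}<\infty$, then $\NN^T=\NN$. Every $\gamma\in\NN$ comes from a state \cite{Coleman,FK}. For $T>0$ and $\gamma\in\NN^T$, subadditivity bounds the entropy $S(\Gamma)=-\Tr\Gamma\log\Gamma$ of all such states by a finite quantity that depends only on $\gamma$ \cite{Wehrl}. The universal functional
\begin{equation}\label{eq:F}
F_T(\gamma)=\inf_{\Gamma\mapsto\gamma}\bigl\{\Tr W\Gamma-TS(\Gamma)\bigr\},\qquad\gamma\in\NN^T,
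\end{equation}
is convex. The entropy term is omitted at $T=0$.

\begin{proposition}\label{prop:var}
Let $h\in\VV$ have an equilibrium state $\Gamma\mapsto\gamma\in\NN^T$. Then $\Tr h\gamma$ and $F_T(\gamma)$ are finite, $\Gamma$ attains the infimum in \eqref{eq:F}, and
\begin{equation}\label{eq:subgrad}
F_T(\gamma)+\Tr h\gamma=\Omega(h)\leq F_T(\gamma')+\Tr h\gamma'\qquad\text{for all }\gamma'\in\NN^T .
\end{equation}
For $T>0$ the minimizer in \eqref{eq:F} is unique.
\end{proposition}
\begin{proof}
Let $\Gamma'\mapsto\gamma'\in\NN^T$. We have $\Tr H_h\Gamma'=\Tr h\gamma'+\Tr W\Gamma'$. Indeed, if $\Tr h\gamma'<\infty$, the eigenvectors of $\Gamma'$ with positive weight lie in $Q(\hat h)\cap Q(\hat K)$, and otherwise both sides are infinite by \eqref{eq:Hgeq}. The variational principle states that $\Tr H_h\Gamma'-TS(\Gamma')\geq\Omega(h)$, with equality exactly for equilibrium states. All claims follow.
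\end{proof}

A \emph{finite basis} is a finite-dimensional subspace $\fg\subset\qq$, with $\dim\fg>N$ at fixed $N$. Let $\Pi$ be the projection onto $\HH(\fg)$. A Hermitian $h$ on $\fg$ defines the matrix $H=\hat h+\Pi W\Pi$ on $\HH(\fg)$. We write $\NN_+(\fg)$ for the set defined like $\NN_+$ with $\fg$ in place of $\hh$. The following result is known \cite{GR,SG,WLPS}.

\begin{proposition}\label{prop:finite}
For $T\geq0$ and $\gamma\in\NN_+(\fg)$ there is an $h$ on $\fg$ such that $H$ has an equilibrium state with 1RDM $\gamma$.
\end{proposition}
\begin{proof}
By Coleman's theorem, $\NN_+(\fg)$ is the relative interior of the set of 1RDMs on $\fg$. The finite convex function \eqref{eq:F} on this set therefore has a subgradient $-h$ at $\gamma$. A minimizer in \eqref{eq:F} exists by compactness, and it minimizes $\Tr H\Gamma-TS(\Gamma)$ among all states on $\HH(\fg)$.
\end{proof}

\section{A bound on the potential that is independent of the basis}\label{sec:bound}

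Let $\fg$ be a finite basis, and let $h$ have eigenvalues $\epsilon_1\leq\epsilon_2\leq\dots$ with orthonormal eigenvectors $e_1,e_2,\dots$. At fixed $N$ we choose the free constant in $h$ so that
\begin{equation}\label{eq:gauge}
\epsilon_r=0,\qquad\text{where $r=N$ for fermions and $r=1$ for bosons.}
\end{equation}
In particular $h_-=0$ for bosons. Let $E$ be the lowest eigenvalue of $H$ on $\HH(\fg)$. The proof of the next proposition starts from the standard stability inequality for ground states \cite{BR}, applied to the operators that move a particle down across the Fermi level.

\begin{proposition}\label{prop:key}
Let $\Psi\in\HH(\fg)\cap\HH_M$ be normalized with $H\Psi=(E+\Lambda)\Psi$. At fixed particle number,
\begin{equation}\label{eq:key}
\Tr h_+^2\gamma_\Psi+\Tr h_-^2(1-\gamma_\Psi)\leq C_N\bigl(\Lambda+\|\Psi\|_K\bigr)^2 .
\end{equation}
For fermions, in both ensembles,
\begin{equation}\label{eq:key2}
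\|h_-\|\,\|a^*(e_1)\Psi\|\leq C_M\bigl(\Lambda+\|\Psi\|_K\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Let $A$ be an operator on $\HH(\fg)$ with $[\hat h,A]=-\omega A$. Since $\hat h\Psi=(E+\Lambda)\Psi-\Pi W\Psi$,
\[
0\leq\ip{A\Psi}{(H-E)A\Psi}=(\Lambda-\omega)\|A\Psi\|^2+\ip{A\Psi}{WA\Psi}-\ip{A\Psi}{A\Pi W\Psi}.
\]
Hence
\begin{equation}\label{eq:stab}
\omega\|A\Psi\|^2\leq\Lambda\|A\Psi\|^2+\|A\Psi\|\bigl(\|WA\Psi\|+\|A\Pi W\Psi\|\bigr).
\end{equation}
In the grand canonical ensemble take $A=a^*(e_1)$ and $\omega=-\epsilon_1$. Then \eqref{eq:key2} follows from \eqref{eq:W}.

At fixed $N$ take $A_{ij}=a^*(e_i)a(e_j)$ with $i\leq r<j$, for which $\omega_{ij}=\epsilon_j-\epsilon_i\geq0$. With $\hat n_i=a^*(e_i)a(e_i)$ we have $A_{ij}^*A_{ij}=\hat n_j(1-\hat n_i)$ for fermions and $A_{ij}^*A_{ij}=\hat n_j(1+\hat n_i)$ for bosons. In both cases $\sum_{ij}A_{ij}^*A_{ij}\leq N^2$. The last two bounds in \eqref{eq:W} give $\sum_{ij}\|WA_{ij}\Psi\|^2\leq C_N\|\Psi\|_K^2$. Summing \eqref{eq:stab} and using the Cauchy--Schwarz inequality, we find
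\begin{equation}\label{eq:summed}
\sum_{ij}\omega_{ij}\|A_{ij}\Psi\|^2\leq C_N\bigl(\Lambda+\|\Psi\|_K\bigr).
\end{equation}
Now consider the excitation energy of the non-interacting system,
\[
X=\hat h+\Tr h_-=\sum_{j>r}\epsilon_j\hat n_j+\sum_{i\leq r}|\epsilon_i|(1-\hat n_i)\geq0 .
\]
For bosons, $\sum_{ij}\omega_{ij}A_{ij}^*A_{ij}=(1+\hat n_1)X\geq X$. For fermions the sum equals $LX$, where $L=\sum_{j>N}\hat n_j=\sum_{i\leq N}(1-\hat n_i)$ counts the particle--hole pairs. Since $X$ vanishes on the kernel of $L$, again $LX\geq X$. So \eqref{eq:summed} bounds the mean value $\bar X=\ip{\Psi}{X\Psi}$.

The eigenvalue equation says that $(X-c)\Psi=-\Pi W\Psi$ for some real $c$. The mean value minimizes $c\mapsto\|(X-c)\Psi\|$, and so
\[
\|X\Psi\|\leq\bar X+\|W\Psi\|\leq C_N\bigl(\Lambda+\|\Psi\|_K\bigr).
\]
Finally, $X$ is a sum of commuting non-negative terms, which gives
\[
X^2\geq\sum_{j>r}\epsilon_j^2\hat n_j+\sum_{i\leq r}\epsilon_i^2(1-\hat n_i).
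\]
This proves \eqref{eq:key}. For fermions, its term with $i=1$ is \eqref{eq:key2}.
\end{proof}

\section{Existence of the potential}\label{sec:exist}

A \emph{finite-basis approximation} of $\gamma\in\NN_+$ is a sequence of finite bases $\fg_m$ and 1RDMs $\gamma_m\in\NN_+(\fg_m)$ such that
\[
\|\gamma_m-\gamma\|_1\to0\qquad\text{and}\qquad\kappa=\sup_m\Tr K\gamma_m<\infty .
\]
Operators on $\fg_m$ or $\HH(\fg_m)$ are extended by zero, and $P_m$, $\Pi_m$ are the projections onto these spaces. One such approximation, for large $m$, is the \emph{truncation}
\begin{equation}\label{eq:trunc}
\gamma_m=t_m\sum_{i\leq m}n_i|\phi_i\rangle\langle\phi_i| ,
\end{equation}
where $t_m\to1$ is chosen so that the trace is unchanged.

We write $h_m\to h$ if $\|\e^{-h_m}-\e^{-h}\|\to0$. For an operator on $\fg_m$, the exponential is taken on $\fg_m$ and then extended by zero. This convergence is equivalent to norm-resolvent convergence together with a uniform lower bound.

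\begin{theorem}\label{th:exist}
Let $T\geq0$ and let $(\fg_m,\gamma_m)$ be a finite-basis approximation of $\gamma\in\NN_+$. Let $h_m$, $H_m$ and $\Gamma_m\mapsto\gamma_m$ be given by Proposition~\ref{prop:finite}, with \eqref{eq:gauge} at fixed $N$, and let $E_m$ be the lowest eigenvalue of $H_m$. Then there is an $h\in\VV$ such that, along a subsequence, $\Gamma_m$ converges in trace norm to an equilibrium state $\Gamma\mapsto\gamma$ of $H_h$, and $E_m\to\inf\sigma(H_h)$. If $T>0$, then also $h_m\to h$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:compact} we may assume that $\Gamma_m\to\Gamma$ in trace norm, with $\Gamma\mapsto\gamma$. For every $T\geq0$ we have
\begin{equation}\label{eq:HGamma}
(H_m-E_m)\Gamma_m=T\bigl(\Gamma_m\log\|\Gamma_m\|-\Gamma_m\log\Gamma_m\bigr).
\end{equation}

\emph{Step 1: $h_m$ is uniformly bounded below and $E_m$ is bounded.}
Put $\delta=1-\|\gamma\|>0$ for fermions and $\delta=1$ for bosons. Choose $l$ and $p_*>0$ such that the $l$ largest eigenvalues of $\Gamma$ exceed $p_*$ and have a sum above $1-\delta/4$. The same then holds for $\Gamma_m$ when $m$ is large. We take the corresponding eigenvectors of $\Gamma_m$ to have definite particle numbers. By \eqref{eq:HGamma} each of them is an eigenvector $\Psi$ of $H_m$, and
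\[
\Lambda\leq T\log(1/p_*),\qquad M\leq\|\Psi\|_K^2\leq\kappa/p_* .
\]
For fermions, let $e_1$ be the lowest eigenvector of $h_m$. The $\Gamma_m$-average of $\|a^*(e_1)\Psi\|^2$ is $1-\ip{e_1}{\gamma_me_1}$, which is at least $\delta/2$ for large $m$. The eigenvectors beyond the first $l$ contribute at most $\delta/4$. So one of the first $l$ has $\|a^*(e_1)\Psi\|^2\geq\delta/4$, and \eqref{eq:key2} gives $h_m\geq-c$ with $c\geq0$ independent of $m$. For bosons $h_m\geq0$.

The first of these eigenvectors is a ground state $\Psi$ of $H_m$, so $E_m\geq-c\kappa/p_*$. In the grand canonical ensemble $E_m\leq0$ because of the vacuum. At fixed $N$,
\[
E_m\leq\bigl(N\Tr (h_m)_+^2\gamma_\Psi\bigr)^{1/2}+\|W\Psi\| ,
\]
which is bounded by \eqref{eq:key} and \eqref{eq:W}. We pass to a subsequence with $E_m\to E$.

\emph{Step 2: approximate eigenvectors.}
Fix an orthonormal basis $\mathcal B$ of $(\ker\Gamma)^\perp$ that consists of eigenvectors of $\Gamma$ with definite particle numbers. For $\Psi\in\mathcal B\cap\HH_M$ with eigenvalue $p>0$, put $\Psi^m=p^{-1}\Gamma_m\Psi\in\HH(\fg_m)$. Then
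\begin{equation}\label{eq:approx}
\Psi^m\to\Psi,\qquad\|\Psi^m\|_K^2\leq\kappa/p^2,\qquad H_m\Psi^m\to E_\Psi\Psi,\qquad E_\Psi=E+T\log\frac{\|\Gamma\|}{p}.
\end{equation}
The last limit follows from \eqref{eq:HGamma} and the continuity of $x\log x$. By \eqref{eq:W}, $W\Psi^m\wto W\Psi$, and so $\hat h_m\Psi^m$ is bounded. The $M$ copies of $h_m+c$ commute and are non-negative. For $M\geq1$ it follows that
\[
\|((h_m+c)\otimes1)\Psi^m\|\leq\|(\hat h_m+cM)\Psi^m\| .
\]
After a diagonal extraction, $(h_m\otimes1)\Psi^m$ converges weakly for every such $\Psi\in\mathcal B$.

\emph{Step 3: construction of $h$.}
We use a weak graph limit, in the spirit of \cite[Sec.~VIII.7]{RS}. Let $\dd$ be the space of all $f\in\hh$ for which there are $f^m\in\fg_m$ and $g\in\hh$ with
\begin{equation}\label{eq:graph}
f^m\to f,\qquad\sup_m\|K^{1/2}f^m\|<\infty,\qquad h_mf^m\wto g .
\end{equation}
Clearly $\dd\subset\qq$. Expand $\Psi\in\mathcal B\cap\HH_M$ as $\Psi=\sum_\alpha f_\alpha\otimes\chi_\alpha$, with an orthonormal basis $(\chi_\alpha)$ of $\hh^{\otimes(M-1)}$. By Step 2 each $f_\alpha$ lies in $\dd$, with the components of $\Psi^m$ as approximants. If $u\perp\dd$, then $a(u)\Psi=0$ for all $\Psi\in\mathcal B$, so $\gamma u=0$ and $u=0$. Thus $\dd$ is dense. In particular $P_m\to1$ and $\Pi_m\to1$ strongly.

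If $(f,g)$ and $(f',g')$ both satisfy \eqref{eq:graph}, then
\[
\ip{g}{f'}=\lim_m\ip{h_mf^m}{f'^m}=\ip{f}{g'} .
\]
Hence $g$ is determined by $f$, and $f\mapsto g$ is a symmetric operator on $\dd$ that is bounded below by $-c$. Let $h$ be its Friedrichs extension. Since $\dd\subset\qq$ is a form core for $h$, we have $h\in\VV$.

The weak limit of $(h_m\otimes1)\Psi^m$ has the components $hf_\alpha$. So $\Psi\in D(h\otimes1)$, and by permutation symmetry $\Psi\in D(\hat h)$ and $\hat h_m\Psi^m\wto\hat h\Psi$. Passing to the limit in \eqref{eq:approx} gives $(\hat h+W)\Psi=E_\Psi\Psi$. As $\Psi\in D(\hat h)\cap Q(\hat K)$, this means that
\begin{equation}\label{eq:eigen}
\Psi\in D(H_h)\quad\text{and}\quad H_h\Psi=E_\Psi\Psi\qquad\text{for all }\Psi\in\mathcal B .
\end{equation}

\emph{Step 4: there is no spectrum below $E$.}
Given $\Phi\in\DD(\dd)$, replace each orbital by an approximant from \eqref{eq:graph}. This gives $\Phi^m\in\HH(\fg_m)$ with $\Phi^m\to\Phi$, $\hat h_m\Phi^m\wto\hat h\Phi$ and $\|\Phi^m\|_K$ bounded. Hence $W\Phi^m\wto W\Phi$, and
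\begin{equation}\label{eq:recover}
\ip{\Phi}{(\hat h+W)\Phi}=\lim_m\ip{\Phi^m}{H_m\Phi^m}\geq E\|\Phi\|^2 .
\end{equation}
By Lemma~\ref{lem:core}, $H_h\geq E$. Taking $p=\|\Gamma\|$ in \eqref{eq:eigen} shows that $E=\inf\sigma(H_h)$. If $T=0$, every $E_\Psi$ equals $E$, and the proof is complete.

\emph{Step 5: the Gibbs state.}
Let $T>0$. We claim the following.
\begin{quote}
If $\Xi_m\in\HH(\fg_m)$ is bounded and $\sup_m\ip{\Xi_m}{H_m\Xi_m}<\infty$, then $(\Xi_m)$ is precompact. Every limit point $\Xi$ is orthogonal to $\ker\Gamma$ and has $\ip{\Xi}{(-\log\Gamma)\Xi}<\infty$.
\end{quote}
On $\HH(\fg_m)$ we have $H_m-E_m=T\log(\|\Gamma_m\|/\Gamma_m)$ and $\|\Gamma_m\|\geq p_*$. Also, $\log(\Gamma_m+s)\to\log(\Gamma+s)$ in norm for each $s>0$. So there is a $C$ such that
\[
\limsup_m\Bigl\langle\Xi_m,\log\frac{2}{\Gamma+s}\,\Xi_m\Bigr\rangle\leq C\qquad\text{for all }0<s<1 .
\]
Thus $\limsup_m\|\mathbf 1(\Gamma\leq s)\Xi_m\|^2\leq C/\log(1/s)$. The projection $\mathbf 1(\Gamma>s)$ has finite rank, which gives precompactness. The bound passes to $\Xi$, and letting $s\to0$ proves the claim.

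By \eqref{eq:recover} the claim applies to $\Phi^m$. So the dense space $\DD(\dd)$ is orthogonal to $\ker\Gamma$, and $\mathcal B$ is a basis of $\HH$. Now \eqref{eq:eigen} says that $\e^{-\beta H_h}=\e^{-\beta E}\,\Gamma/\|\Gamma\|$. Hence $\Gamma$ is the Gibbs state of $H_h$.

\emph{Step 6: convergence of $h_m$ for $T>0$.}
Put $G_m=(h_m+c+1)^{-1}P_m$ and $G=(h+c+1)^{-1}$. We show that, along any subsequence,
\begin{equation}\label{eq:weakstrong}
g_m\wto g\quad\text{implies}\quad u_m:=G_mg_m\to Gg .
\end{equation}
At fixed $N$ let $\Phi$ be a product of $N-1$ orthonormal orbitals $f_i\in\dd$, with approximants $\Phi^m$ as in Step 4. In the grand canonical ensemble let $\Phi=\Phi^m=|0\rangle$. Both $u_m$ and $h_mu_m$ are bounded. By the second bound in \eqref{eq:W}, the claim of Step 5 applies to $a^*(u_m)\Phi^m$. The map $u\mapsto a^*(u)\Phi$ is isometric on the orthogonal complement of the finitely many $f_i$. Therefore $(u_m)$ is precompact.

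Let $u$ be a limit point and $u^\perp$ its component orthogonal to the $f_i$. By the claim, $a^*(u)\Phi\in Q(H_h)\subset Q(\hat h)$, and so $a^*(u^\perp)\Phi\in Q(\hat h)$. The 1RDM of this vector dominates $|u^\perp\rangle\langle u^\perp|$. Hence $u\in Q(h)$. For $f\in\dd$,
\[
\ip{(h+c+1)f}{u}=\lim_m\ip{(h_m+c+1)f^m}{u_m}=\lim_m\ip{f^m}{g_m}=\ip{f}{g}.
\]
Since $\dd$ is a form core, $u=Gg$. This proves \eqref{eq:weakstrong}.

In particular $G_m\to G$ strongly. If $g_k\wto0$, choose increasing $m_k$ with $\|(G_{m_k}-G)g_k\|\to0$. Then \eqref{eq:weakstrong} gives $Gg_k\to0$, so $G$ is compact. Consequently $(G_m-G)g_m\to0$ for every weakly convergent sequence $g_m$, which implies $\|G_m-G\|\to0$. Applying the continuous function $x\mapsto\e^{c+1-1/x}$ on $[0,1]$ gives $h_m\to h$.
\end{proof}

\begin{remark}\label{rmk:pinned}
The condition $\gamma\in\NN_+$ cannot simply be dropped at $T=0$; see Appendix~\ref{app:example}. However, every $\gamma\in\NN$ is representable once its empty and full orbitals are frozen. Let $\mathfrak a$ be the closed span of the remaining natural orbitals. A state with 1RDM $\gamma$ consists of the determinant of the finitely many full orbitals and a state on $\mathfrak a$. On such states $W$ acts as a constant, plus a one-body operator that is bounded by \eqref{eq:w}, plus the compression of $w$ to $\mathfrak a\otimes\mathfrak a$. This compression satisfies \eqref{eq:w} with the form of $K$ restricted to $\mathfrak a\cap\qq$. So Theorem~\ref{th:exist} or Proposition~\ref{prop:finite} applies on $\mathfrak a$.
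\end{remark}

\section{Necessity, uniqueness and stability}\label{sec:unique}

Throughout this section $T>0$. The first two statements follow the reasoning of Mermin \cite{Mermin} and of \cite{GR,SG}, with the domains taken into account.

\begin{proposition}\label{prop:unique}
Let $h\in\VV$ have a Gibbs state $\Gamma\mapsto\gamma\in\NN$.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item We have $\gamma\in\NN_+$.
\item If $\gamma\in\NN^T$ and $h'\in\VV$ has a Gibbs state with the same 1RDM, then $h'-h$ is a constant. The constant is zero in the grand canonical ensemble.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $\|f\|=1$. Since $\ker\Gamma=\{0\}$, we have $\ip{f}{\gamma f}=\Tr\Gamma a^*(f)a(f)>0$. For fermions also $1-\ip{f}{\gamma f}=\Tr\Gamma a(f)a^*(f)>0$. As $\gamma$ is compact, this gives $\|\gamma\|<1$.

(ii) By Proposition~\ref{prop:var} the two Gibbs states agree, so $H_{h'}=H_h+c$. In the grand canonical ensemble the vacuum sector gives $c=0$, and the one-particle sector gives $h'=h$.

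At fixed $N$, let $f_1,\dots,f_N\in Q(h')\cap\qq$ be orthonormal. Their product vector lies in $Q(H_{h'})=Q(H_h)\subset Q(\hat h)$ and has the 1RDM $\sum_i|f_i\rangle\langle f_i|$. Hence $f_i\in Q(h)$. By symmetry, $Q(h)\cap\qq=Q(h')\cap\qq$. Evaluating both Hamiltonians on the product vector gives
\[
\sum_{i=1}^N\bigl(\ip{f_i}{h'f_i}-\ip{f_i}{hf_i}\bigr)=c .
\]
Any two unit vectors in the common core can be completed by the same $f_2,\dots,f_N$. So each term equals $c/N$, and $h'=h+c/N$.
\end{proof}

At fixed $N$ we now fix the constant by requiring $\inf\sigma(H_h)=0$, and likewise in a finite basis. Every $\gamma\in\NN_+^T$ then determines a unique $h(\gamma)\in\VV$ with Gibbs state $\Gamma(\gamma)$.

\begin{theorem}\label{th:cont}
Let $\gamma\in\NN_+^T$.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item For every finite-basis approximation of $\gamma$ we have $h_m\to h(\gamma)$ and $\|\Gamma_m-\Gamma(\gamma)\|_1\to0$.
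\item If $\gamma_k\in\NN_+^T$, $\|\gamma_k-\gamma\|_1\to0$ and $\sup_k\Tr K\gamma_k<\infty$, then $h(\gamma_k)\to h(\gamma)$ and $\|\Gamma(\gamma_k)-\Gamma(\gamma)\|_1\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Theorem~\ref{th:exist} every subsequence has a convergent subsequence. At fixed $N$, the change of normalization is a shift by the convergent numbers $E_m/N$. Proposition~\ref{prop:unique} identifies the limit.

(ii) By (i) we can choose a truncation $\tilde\gamma_k$ of $\gamma_k$ whose 1RDM, Gibbs state and $\e^{-h}$ are within $1/k$ of those of $\gamma_k$, in the respective norms, and for which $\Tr K\tilde\gamma_k\leq2\Tr K\gamma_k$. Then $(\tilde\gamma_k)$ is a finite-basis approximation of $\gamma$, and (i) applies again.
\end{proof}

\section{Regularity of the universal functional}\label{sec:regular}

At positive temperature, the natural perturbations of $\gamma\in\NN^T_+$ are those that are small relative to $\gamma$ itself. Let $\mathscr X_\gamma$ be the Banach space of all $\eta=\gamma^{1/2}A\gamma^{1/2}$ with $A$ bounded and self-adjoint, normed by $\|\eta\|_\gamma=\|A\|$. At fixed $N$ we also require $\Tr\eta=0$. This space contains every such perturbation of finitely many matrix elements in the basis of natural orbitals. If $\Tr h\gamma<\infty$, then $\gamma^{1/2}h\gamma^{1/2}$ is trace class, and $\Tr h\eta=\Tr(\gamma^{1/2}h\gamma^{1/2}A)$ is a continuous functional on $\mathscr X_\gamma$.

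\begin{theorem}\label{th:frechet}
Let $T>0$ and $\gamma\in\NN_+^T$. Then, for $\eta\in\mathscr X_\gamma$,
\[
F_T(\gamma+\eta)=F_T(\gamma)-\Tr h(\gamma)\eta+o(\|\eta\|_\gamma).
\]
\end{theorem}
\begin{proof}
For $\eta$ in a small open ball we have $\gamma/2\leq\gamma+\eta\leq2\gamma$ and $\gamma+\eta\in\NN^T_+$. By \eqref{eq:subgrad}, $F_T$ is finite on this ball and has a continuous supporting affine functional at each point. It is therefore lower semicontinuous and convex there, and hence continuous \cite[Ch.~2]{BP}.

Let $\eta_k\to0$, and put $\gamma_k=\gamma+\eta_k$, $h_k=h(\gamma_k)$ and $h=h(\gamma)$. Using \eqref{eq:subgrad} for $h$ and for $h_k$ gives
\begin{equation}\label{eq:squeeze}
0\leq F_T(\gamma_k)-F_T(\gamma)+\Tr h\eta_k\leq\Tr(h-h_k)\eta_k\leq\|\gamma^{1/2}(h-h_k)\gamma^{1/2}\|_1\|\eta_k\|_\gamma .
\end{equation}
By Theorem~\ref{th:cont}, $h_k\to h$. In particular $h_k+c\geq0$ and $h+c\geq0$ for some $c$. The free energy equals $T\log\|\Gamma\|$ at fixed $N$ and $T\log\langle0|\Gamma|0\rangle$ in the grand canonical ensemble, so $\Omega(h_k)\to\Omega(h)$. Thus
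\[
\Tr h_k\gamma_k=\Omega(h_k)-F_T(\gamma_k)\to\Tr h\gamma .
\]
Consider the positive operators $B_k=\gamma^{1/2}(h_k+c)\gamma^{1/2}$ and $B=\gamma^{1/2}(h+c)\gamma^{1/2}$. Since $\pm\eta_k\leq\|\eta_k\|_\gamma\,\gamma$, the last limit gives $\Tr B_k\to\Tr B$. For every $L>0$ we have $\min(h_k+c,L)\to\min(h+c,L)$ in norm. So any weak limit point $B'$ of $(B_k)$ satisfies $B'\geq B$. By Fatou's lemma $\Tr B'\leq\Tr B$, and therefore $B'=B$. For positive operators, weak convergence and convergence of the traces imply convergence in trace norm \cite[Ch.~2]{Simon}. The right side of \eqref{eq:squeeze} is thus $o(\|\eta_k\|_\gamma)$.
\end{proof}

At zero temperature, the bound \eqref{eq:key} passes to the limit. It limits the strength of the boundary force of \cite{SS,BWMS,Maciazek}, uniformly over all of $\NN_+$.

\begin{theorem}\label{th:holder}
Let $T=0$ and fix $N$. Every $\gamma\in\NN_+$ is represented by an $h=u-b\in\VV$, where $b$ is self-adjoint and Hilbert--Schmidt, and
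\begin{equation}\label{eq:force}
\|u\gamma^{1/2}\|_2^2+\|b(1-\gamma)^{1/2}\|_2^2\leq C_N\Tr K\gamma .
\end{equation}
For bosons $b=0$ and the second term is absent. Moreover, the inequality in Theorem~\ref{th:main}(iv) holds.
\end{theorem}
\begin{proof}
Use the truncation \eqref{eq:trunc} and average \eqref{eq:key}, with $\Lambda=0$, over the eigenvectors of $\Gamma_m$. This gives
\[
\sum_{i\leq m}t_mn_i\|(h_m)_+\phi_i\|^2+\sum_{i\leq m}(1-t_mn_i)\|(h_m)_-\phi_i\|^2\leq C_Nt_m\Tr K\gamma .
\]
Pass to a subsequence along which $(h_m)_-$ converges weakly in the Hilbert--Schmidt class to some $b$, and each $(h_m)_+\phi_i$ converges weakly. Apply the construction of Theorem~\ref{th:exist} to this subsequence. Then $\phi_i\in\dd$ and $(h_m)_+\phi_i\wto(h+b)\phi_i$. Fatou's lemma gives \eqref{eq:force} with $u=h+b$.

Along any segment in $\NN$, the function $F_0$ is finite and convex, and it is lower semicontinuous by Lemma~\ref{lem:compact}. Hence it is continuous up to the endpoints. Mixing with a fixed element of $\NN_+$ therefore reduces (iv) to the case of $\gamma_0,\gamma_1\in\NN_+$.

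Put $\gamma_t=(1-t)\gamma_0+t\gamma_1$, $\eta=\gamma_1-\gamma_0$ and $\kappa=\Tr K(\gamma_0+\gamma_1)$. For $0<t<1$ let $h_t=u_t-b_t$ represent $\gamma_t$ as in \eqref{eq:force}. With the Hilbert--Schmidt inner product,
\[
\Tr u_t\eta=\operatorname{Re}\bigl\langle u_t(\gamma_1^{1/2}+\gamma_0^{1/2}),\,\gamma_1^{1/2}-\gamma_0^{1/2}\bigr\rangle .
\]
The Powers--St\o rmer inequality \cite{PS} states that $\|A^{1/2}-B^{1/2}\|_2^2\leq\|A-B\|_1$ for bounded $A,B\geq0$. Since $t\gamma_1\leq\gamma_t$ and $(1-t)\gamma_0\leq\gamma_t$, we obtain
\[
|\Tr u_t\eta|\leq\bigl(t^{-1/2}+(1-t)^{-1/2}\bigr)\|u_t\gamma_t^{1/2}\|_2\,\|\eta\|_1^{1/2}.
\]
The same argument with $1-\gamma$ in place of $\gamma$ bounds $\Tr b_t\eta$. By \eqref{eq:subgrad}, $-\Tr h_t\eta$ is a subgradient of $t\mapsto F_0(\gamma_t)$. Its modulus is at most $C_N\kappa^{1/2}\|\eta\|_1^{1/2}(t^{-1/2}+(1-t)^{-1/2})$. Integration over $t$ finishes the proof.
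\end{proof}

Appendix~\ref{app:example} shows that neither the exponent $1/2$ nor the square summability in \eqref{eq:force} can be improved.

\section{Back to local potentials}\label{sec:local}

Let $T>0$, $\hh=L^2(\T^d;\C^q)$ and $h_0=-\frac12\Delta$, and let $K$ be a multiple of $1-\Delta$. Then $\NN^T=\NN$. The variables of spin and current density-functional theory \cite{VR} are the spin-density matrix and the paramagnetic current,
\[
R(x)=\sum_in_i\,\phi_i(x)\phi_i(x)^*,\qquad j(x)=\sum_in_i\operatorname{Im}\phi_i(x)^*\nabla\phi_i(x).
\]
We call $(R,j)$ the \emph{local data} of $\gamma$, or of a state $\Gamma\mapsto\gamma$. Conditions for densities and currents to come from some state are given in \cite{TKH}.

Let $\VV_{\rm loc}$ be the set of $h\in\VV$ that are limits $h_m\to h$ of operators
\begin{equation}\label{eq:pauli}
h_m=\tfrac12(-\I\nabla+A_m)^2+U_m ,
\end{equation}
with smooth real vector potentials $A_m$ and smooth Hermitian matrix potentials $U_m$. These limits are local operators. Indeed, the $h_m$ have a common lower bound $-c$, and the Davies--Gaffney estimate \cite{Davies}
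\[
\|\mathbf 1_Y\e^{-th_m}\mathbf 1_{Y'}\|\leq\e^{ct-\operatorname{dist}(Y,Y')^2/2t}
\]
passes to $h$. Differentiating at $t=0$ shows that $\operatorname{supp}hf\subset\operatorname{supp}f$ for all $f\in D(h)$.

\begin{theorem}\label{th:local}
Let $(R,j)$ be the local data of some $\gamma_0\in\NN$. There is an $h\in\VV_{\rm loc}$ whose Gibbs state has finite kinetic energy and local data $(R,j)$ if and only if $\det R>0$ almost everywhere. This Gibbs state can be chosen as the unique minimizer of
\[
\FF(\Gamma)=\Tr h_0\gamma+\Tr W\Gamma-TS(\Gamma)
\]
among the states of finite kinetic energy with these local data.
\end{theorem}

For spin $\frac12$ the condition says that the magnetization is smaller in modulus than the density, almost everywhere. The proof imposes finitely many constraints at a time, a device known from classical entropy minimization \cite{Csiszar}. Theorem~\ref{th:cont} then identifies the limit.

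\begin{proof}
Suppose that $\det R=0$ on a set of positive measure. Then there is an $f\neq0$ with $R(x)f(x)=0$ almost everywhere. This $f$ lies in the kernel of every 1RDM with spin-density matrix $R$, and Proposition~\ref{prop:unique} excludes a Gibbs state. From now on let $\det R>0$ almost everywhere.

\emph{Step 1: a competitor in $\NN_+$.}
Choose Gaussian weights $g_p=g_{-p}>0$ on the dual lattice with sum one, and put
\[
\gamma_*=\sum_pg_p\,\e^{\I p\cdot x}\gamma_0\e^{-\I p\cdot x}.
\]
Then $\gamma_*\in\NN$ has the local data $(R,j)$. If $\gamma_*f=0$, then all Fourier coefficients of $\phi(x)^*f(x)$ vanish for each occupied natural orbital $\phi$ of $\gamma_0$. So $Rf=0$ and $f=0$. For fermions, $\gamma_*f=f$ would imply that $\gamma_0$ fixes every $\e^{-\I p\cdot x}f$. These vectors tend weakly to zero and $\gamma_0$ is compact, so again $f=0$. Hence $\gamma_*\in\NN_+$. The state $\Gamma_*=\Gamma(\gamma_*)$ has trivial kernel and $\FF(\Gamma_*)<\infty$.

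\emph{Step 2: finitely many constraints.}
By \eqref{eq:Hgeq} and comparison with the free gas, the operators \eqref{eq:pauli} and $h_0/2-1$ have Gibbs states of finite kinetic energy. The variational principle gives
\[
\FF(\Gamma)\geq\Tr(h_0/2+1)\gamma+\Omega(h_0/2-1).
\]
Moreover $\FF(\Gamma)=\Omega(h_0)+TS(\Gamma|\Gamma_0)$, where $\Gamma_0$ is the Gibbs state for $h_0$ and $S(\cdot|\cdot)$ is the relative entropy, which is jointly lower semicontinuous \cite{Wehrl}. Since $K^{-1}$ is compact, 1RDMs of bounded kinetic energy form a compact set in trace norm. By Lemma~\ref{lem:compact}, the sublevel sets of $\FF$ are compact as well.

Let $\mathcal O_m$ be the finite-dimensional real space of operators $v=U+\frac12\{A,-\I\nabla\}$ in which $U$ and $A$ are trigonometric polynomials of degree at most $m$. Each $h_0+v$ has the form \eqref{eq:pauli}. The quantity $\Tr v\gamma$ depends only on the local data, and it is continuous on the sublevel sets of $\FF$ by the argument of Lemma~\ref{lem:compact}. Let $\mu_m(\Gamma)$ be the linear functional $v\mapsto\Tr v\gamma$ on $\mathcal O_m$.

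The point $\mu_m(\Gamma_*)$ lies in the relative interior of the convex set $\mu_m(\{\FF<\infty\})$. Otherwise there would be a $v\in\mathcal O_m$ such that $\Tr v\gamma$ is not constant on $\{\FF<\infty\}$ and is minimal at $\gamma_*$. All small $\eta\in\mathscr X_{\gamma_*}$ give admissible states $\Gamma(\gamma_*+\eta)$, so $\Tr v\eta=0$ for them. The matrix of $v$ in the basis of natural orbitals of $\gamma_*$ is then a multiple of the identity, and it is zero in the grand canonical ensemble. As $v$ is symmetric on $\qq$, it equals this multiple. So $\Tr v\gamma$ is constant, a contradiction.

The convex function $\mu\mapsto\min\{\FF(\Gamma)\mid\mu_m(\Gamma)=\mu\}$ therefore has a subgradient $-v_m\in\mathcal O_m$ at $\mu_m(\Gamma_*)$. The minimizer $\Gamma_m\mapsto\gamma_m$ at this point minimizes $\FF(\Gamma)+\Tr v_m\gamma$ without constraints. It is thus the Gibbs state for $h_0+v_m$.

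\emph{Step 3: the limit.}
We have $\FF(\Gamma_m)\leq\FF(\Gamma')$ for every $\Gamma'$ with local data $(R,j)$. Along a subsequence, $\Gamma_m\to\Gamma$ and $\gamma_m\to\gamma$ in trace norm, with bounded kinetic energy. The limit $\Gamma$ has the local data $(R,j)$, because all Fourier coefficients agree. It minimizes $\FF$ among such states, and it is the only minimizer by strict convexity.

Let $\Gamma_t=(1-t)\Gamma+t\Gamma_*$. Then
\[
\FF(\Gamma)\leq\FF(\Gamma_t)=(1-t)\FF(\Gamma)+t\FF(\Gamma_*)-T\bigl[(1-t)S(\Gamma|\Gamma_t)+tS(\Gamma_*|\Gamma_t)\bigr],
\]
so $TS(\Gamma_*|\Gamma_t)\leq\FF(\Gamma_*)-\FF(\Gamma)$. Letting $t\to0$ gives $S(\Gamma_*|\Gamma)<\infty$. Hence $\ker\Gamma\subset\ker\Gamma_*=\{0\}$, and $\gamma\in\NN_+$ as in Proposition~\ref{prop:unique}(i). By Proposition~\ref{prop:unique}(ii), $h(\gamma_m)$ equals $h_0+v_m$ up to a constant. Theorem~\ref{th:cont}(ii) now gives $h(\gamma_m)\to h(\gamma)$ and $\Gamma=\Gamma(\gamma)$. So $h(\gamma)\in\VV_{\rm loc}$, and $\Gamma$ is its Gibbs state.
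\end{proof}

\begin{remark}
The same proof works with fewer variables. If $j$ is not prescribed, one takes $A_m=0$. If only the density is prescribed, one also takes $U_m$ scalar and first averages $\gamma_0$ over spin rotations. The condition is then that the density be positive almost everywhere. On the circle this admits more densities than \cite{Sutter25}, because the limits need not have potentials in $H^{-1}$.
\end{remark}

\section{Summary and outlook}\label{sec:summary}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Theorem~\ref{th:exist} to the truncation \eqref{eq:trunc}. This gives (i) and the sufficiency in (ii). The necessity in (ii) and the uniqueness in (iii) are Proposition~\ref{prop:unique}. The rest of (iii) is contained in Theorems~\ref{th:cont} and~\ref{th:frechet}, and (iv) in Theorem~\ref{th:holder}.
\end{proof}

The criterion $\gamma\in\NN_+$ does not depend on the temperature or on the strength of the interaction. Consequently, the 1RDM of any Gibbs state with finite kinetic energy and entropy has a unique non-interacting Kohn--Sham system, also at fixed particle number. It likewise has a unique one-body Hamiltonian for each coupling $\lambda w$ with $\lambda\geq0$, so the adiabatic connection at fixed 1RDM exists. By Theorem~\ref{th:cont}, the potentials of the finite-basis theories \cite{GR,SG} converge to the exact one.

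Several questions remain. At $T=0$ we claim neither uniqueness of $h$, which fails already for $w=0$, nor representability by a pure state. Condition \eqref{eq:w} is stronger than the form bound used in \cite{Sutter25}. It excludes contact interactions on the line and the potential $1/|x|$ in the plane. Bosons in the grand canonical ensemble are not covered, because our compactness argument uses the Pauli principle or a fixed particle number. Finally, Theorem~\ref{th:local} gives a local operator as a limit of Schr\"odinger operators. We have not determined when this limit is described by a pair of functions or distributions $(U,A)$.

\appendix

\section{Proof of Lemma~\ref{lem:core}}\label{app:core}

Let $B$ be the form sum of $h$ and $K$, with form domain $\mathfrak v=Q(h)\cap\qq$. Expanding a vector as $\Psi=\sum_\alpha f_\alpha\otimes\chi_\alpha$ shows that $Q(\hat h)\cap Q(\hat K)=Q(\hat B)$ on $\HH_M$. Product vectors with orbitals in $\mathfrak v$ span a form core for $\hat B$. By \eqref{eq:W}, the form norm of $\hat B$ controls that of $H_h$. So they also span a form core for $H_h$.

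It remains to approximate such a product vector by one with orbitals in $\dd$. Fix a product $\Phi$ of $M-1$ orbitals from $\mathfrak v$. By the second bound in \eqref{eq:W}, the linear map $f\mapsto a^*(f)\Phi$ on $\mathfrak v$ is continuous from the form norm of $h$ alone to the form norm of $H_h$. Since $\dd$ is a form core for $h$, one orbital can be replaced by an element of $\dd\subset\mathfrak v$ with an arbitrarily small error. Repeating this for the $M$ orbitals in turn proves the lemma.\qed

\section{An exactly solvable example}\label{app:example}

Take two fermions at $T=0$, an orthonormal basis $(\phi_i)$, and the normalized determinants $D_k=\phi_{2k-1}\wedge\phi_{2k}$. For $b_k\geq0$ with $\sum_{k\geq2}b_k^2=1$ put
\[
\chi=\sum_{k\geq2}b_kD_k,\qquad w=1-|D_1\rangle\langle\chi|-|\chi\rangle\langle D_1| .
\]
Then $0\leq w\leq2$, so \eqref{eq:w} holds with $K=4$. Let $\gamma_c$ be diagonal with $n_{2k-1}=n_{2k}=c_k^2$, where $c_k\geq0$ and $\sum_kc_k^2=1$. Any $\Gamma\mapsto\gamma_c$ has $\ip{D_k}{\Gamma D_k}\leq c_k^2$, and hence $|\ip{D_1}{\Gamma D_k}|\leq c_1c_k$. The pure state $\sum_kc_kD_k$ attains these bounds. Therefore
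\[
F_0(\gamma_c)=1-2c_1\sum_{k\geq2}b_kc_k .
\]

First let $b_2>0$ and $c=(\sqrt{1-t},\sqrt t,0,\dots)$. Compared with $t=0$, the 1RDM moves by $4t$ in trace norm and $F_0$ changes by $2b_2\sqrt{t(1-t)}$. So the exponent $1/2$ is optimal.

Next let all $c_k$ be positive, let $h$ represent $\gamma_c$, and put $\tau_k=\ip{D_k}{\hat hD_k}$. Moving weight between the first and the $k$-th pair in \eqref{eq:subgrad} gives
\[
\tau_k=c_1b_k/c_k+\text{const}\qquad(k\geq2).
\]
Since $(b_k)$ is an arbitrary non-negative unit vector in $\ell^2$, the square summability in \eqref{eq:force} is optimal. Since $c_k$ may decay arbitrarily fast, $h$ may grow arbitrarily fast, even though $w$ is bounded.

Finally let $c=(1,0,0,\dots)$. The only state with this 1RDM is $D_1$. Suppose it is an eigenvector of $H_h$ for some $h\in\VV$. Then $\phi_1,\phi_2\in Q(h)$. Testing the eigenvalue equation with $f\wedge g$, for $f,g\in Q(h)$ orthogonal to $\phi_1$ and $\phi_2$, gives $\ip{f\wedge g}{\chi}=0$. Such $f$ and $g$ are dense in the complement of $\phi_1,\phi_2$, so $\chi=0$, a contradiction. This element of $\NN\setminus\NN_+$ is therefore not $v$-representable.

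\end{document}
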